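\documentclass[11pt,conference,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\df}{\mathrm{def}}

\begin{document}

\title{Partial Secrecy over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much distortion can be forced on an eavesdropper who hears a transmission through a noisy broadcast channel and is also shown the past of the source. For lossless transmission we give a single-letter characterization that holds for every discrete memoryless channel. This closes the gap between the inner and outer bounds of Schieler, Song, Cuff and Poor (2012). The characterization allows a shared key and, under a less-noisy condition, side information at both receivers. We also solve the lossy problem for degraded channels.

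The optimal code conceals each block of the source behind the part of the next block that will later be given away. As a consequence, for lossless transmission without side information, equivocation determines the optimal distortion for every distortion function and every physical layer. Binary sources with Hamming distortion are solved as an example.
\end{abstract}

\section{Introduction}

Information theory has two classical sources of secrecy. The older one is a key shared in advance, whose limits Shannon established in 1949 \cite{Shannon}. The other is noise. Wyner showed in 1975 that a sender can exploit a receiver whose channel is better than the eavesdropper's \cite{Wyner}, and Csisz\'ar and K\"orner extended this to arbitrary memoryless broadcast channels \cite{CK}. Correlated observations were later found to play a similar role \cite{PR,GEP,VPS}.

These resources often fall short of perfect secrecy, and one must then decide what to protect. Most of the literature maximizes equivocation, the conditional entropy of the source given what the eavesdropper sees. Yamamoto proposed to measure her distortion instead \cite{Yamamoto}. Cuff \cite{Cuff} let her also observe the past of the source, as an opponent in a repeated game would, and found the exact tradeoff between key rate and distortion. For a noiseless public link this theory is now very general \cite{SC}.

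The corresponding problem for a noisy channel was posed by Schieler, Song, Cuff and Poor \cite{SSCP}. Their inner and outer bounds do not meet. Later work added lossy reconstruction and hybrid codes \cite{Fiber,Hybrid}, again without a characterization. The question is whether a bit of equivocation produced by a channel is worth as much as a bit of key, which the sender can spend wherever she likes. We show that it is.

\section{Causal Disclosure}

The key idea of \cite{Cuff} is to choose what the eavesdropper learns. The sender, Alice, openly describes an auxiliary sequence $U^n$ that is correlated with the source $S^n$ but of little use for estimating it. She spends the key only on the remainder. The eavesdropper, Eve, then faces a memoryless channel from $U$ to $S$, and the past does not help her. Conversely, if $U$ is taken to be all that Eve knows at a random time, the chain rule shows that every code is subject to the same entropy constraint. With key rate $h$, the largest distortion that can be forced is
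\begin{equation}\label{phi}
\Phi(h)=\max_{p(u|s):\,H(S|U)\le h}\ \min_{\zeta}\Ex\, d_E(S,\zeta(U)).
\end{equation}

A noisy channel resists this plan. A wiretap code protects a secret message by sending along with it a second message, which must be unknown to Eve. We call the second message the \emph{cover}. When the legitimate receiver, Bob, needs all of his capacity, the cover has to carry data. The obvious candidate is the description of $U^n$. But Eve can decode that description partway through the block from the disclosed source symbols, and the protection is then lost. The inner bounds of \cite{SSCP} either concede the description from the start or withhold it for an initial part of the block.

We use the description of the \emph{next} block as the cover. While the current block is being disclosed, that description is still uniform from Eve's point of view. She may learn it once the current block is over, and by then we intend her to have it. Side information is handled in the same way: a key is distilled from the next block and spent on the current one. In effect, all leakage is steered into the sequence $U^n$.

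Several ingredients are known. Using one message to randomize another is the multiplex coding of \cite{KYO}. Passing keys between blocks is common in wiretap coding, for example in \cite{CE}, where they move forward in time. The removal of public randomness follows \cite{YAG}. That weak secrecy suffices for distortion was observed in \cite{SSCP}. Our converses combine the argument of \cite{Cuff} with those of \cite{CK,PR,VPS}, and without key or side information the lossless converse is in substance that of \cite{SSCP}. The main new step is to run the chain against the order of disclosure, which makes these bounds attainable.

Two cases remain open. One is lossless transmission with side information at Eve when neither less-noisy condition below holds. There even the optimal equivocation is unknown \cite{VPS}. The other is lossy transmission without degradedness, where Section~\ref{binary} shows that our formula can fail.

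\section{Problem Statement}

All alphabets are finite and logarithms are binary. The triples $(S_i,B_i,E_i)$ are i.i.d. Alice observes $S^n$, Bob observes $B^n$, and Eve observes $E^n$. Either $B$ or $E$ may be constant. Alice and Bob share a uniform key $K$, independent of these sequences. The channel $p(y,z|x)$ is memoryless, with output $Y$ for Bob and $Z$ for Eve.

A code consists of a possibly stochastic encoder and a decoder,
\[
(S^n,K)\mapsto X^m,\qquad (Y^m,B^n,K)\mapsto \hat S^n .
\]
Let $d_B$ and $d_E$ be real-valued distortion functions. Eve knows the code, and her distortion is
\[
\frac1n\sum_{i=1}^n\ \min_{\zeta_i}\ \Ex\, d_E\big(S_i,\zeta_i(Z^m,E^n,S^{i-1})\big).
\]

The lossless region $\mathcal R$ consists of the triples $(\kappa,R_0,D_E)$, with $\kappa,R_0\ge0$, such that for every $\epsilon>0$ some code has
\[
m\le(\kappa+\epsilon)n,\qquad H(K)\le(R_0+\epsilon)n,\qquad \Pr(\hat S^n\ne S^n)\le\epsilon,
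\]
and gives Eve distortion at least $D_E-\epsilon$. The lossy region $\mathcal R'$ consists of the quadruples $(\kappa,R_0,D_B,D_E)$ defined in the same way, with the error criterion replaced by $\frac1n\sum_i\Ex\,d_B(S_i,\hat S_i)\le D_B+\epsilon$. Both regions are closed.

We say that $B$ is \emph{less noisy} than $E$ if $I(T;B)\ge I(T;E)$ for all Markov chains $T-S-(B,E)$. Similarly, $Z$ is less noisy than $Y$ if $I(W;Z)\ge I(W;Y)$ for all chains $W-X-(Y,Z)$. Degraded always means stochastically degraded.

\section{Main Results}

For Markov chains $U-S-(B,E)$ and $Q-W-X-(Y,Z)$, write
\[
\delta(U)=\min_\zeta\Ex\,d_E(S,\zeta(U,E)),\qquad \Delta=I(W;Y|Q)-I(W;Z|Q).
\]
Define $\mathcal R_0$ as the set of $(\kappa,R_0,D_E)$ for which there are chains $T-U-S-(B,E)$ and $Q-W-X-(Y,Z)$ with
\begin{align}
H(S|B)&\le\kappa I(W;Y),\label{c1}\\
H(S|U,E)&\le R_0+\kappa\Delta+H(S|T,E)-H(S|T,B),\label{c2}\\
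D_E&\le\delta(U).\label{c3}
\end{align}

\begin{theorem}\label{lossless}
In all cases $\mathcal R\subset\mathcal R_0$. Moreover $\mathcal R=\mathcal R_0$ if either
\begin{itemize}
\item[(a)] $B$ is less noisy than $E$, and the channel is arbitrary; or
\item[(b)] $Z$ is less noisy than $Y$, and the side information is arbitrary.
\end{itemize}
\end{theorem}

Case (b) includes a noiseless public link. Case (a) includes every problem in which $E$ is constant, and a constant $T$ is then optimal.

\begin{corollary}\label{cor}
If Eve has no side information, then for every channel the largest achievable distortion is
\[
\max\ \Phi\big(R_0+I(S;B)+\kappa\Delta\big),
\]
where the maximum is over chains $Q-W-X-(Y,Z)$ with $\Delta\ge0$ and $H(S|B)\le\kappa I(W;Y)$.
\end{corollary}

Thus key, side information and channel advantage simply add. Taking $R_0=0$ and $B$ constant answers the question of \cite{SSCP}.

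\begin{theorem}\label{lossy}
Suppose that $E$ is a degraded version of $B$, and that one channel output is a degraded version of the other. Then $(\kappa,R_0,D_B,D_E)\in\mathcal R'$ if and only if there are a chain $U-V-S-(B,E)$, a function $\hat s$ and an input distribution $p(x)$ with
\begin{align*}
I(S;V|B)&\le\kappa I(X;Y),\\
I(S;V|B)-I(S;U|E)&\le R_0+\kappa\,[I(X;Y)-I(X;Z)]^+,\\
D_B\ge\Ex\,d_B(S,\hat s(V,B)),&\qquad D_E\le\delta(U).
\end{align*}
\end{theorem}

Without key or side information, this solves the problem of \cite{Hybrid} for degraded channels. In both theorems the support lemma \cite[Ch.~15]{CKbook} bounds the auxiliary alphabets in terms of those of $S$ and $X$. Hence the single-letter regions are closed.

\section{Converse}

In this section $\mathbf Y=Y^m$ and $\mathbf Z=Z^m$. A uniformly distributed time index is absorbed into the auxiliary variables in the usual way. Since the single-letter regions are closed, it suffices to prove their inequalities up to terms that vanish with $\epsilon$. We use the identity \cite[Lemma~17.12]{CKbook}, valid for arbitrary random variables,
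\begin{equation}\label{sum}
I(A;Y^m|C)-I(A;Z^m|C)=\sum_t\big[I(A;Y_t|C_t)-I(A;Z_t|C_t)\big],\qquad C_t=(C,Y^{t-1},Z_{t+1}^m).
\end{equation}

\subsection{Lossless transmission}

Let $\epsilon'=h_2(\epsilon)+\epsilon\log|\mathcal S|$, where $h_2$ is the binary entropy, $\mathcal S$ is the source alphabet and $\epsilon\le1/2$. Put $Q_t=(B^n,K,Y^{t-1},Z_{t+1}^m)$ and $W_t=(Q_t,S^n)$. Fano's inequality gives
\[
nH(S|B)-n\epsilon'\le I(S^n;\mathbf Y|B^n,K)\le mI(W;Y),
\]
which yields (\ref{c1}). The same inequality and (\ref{sum}) give
\begin{align}
H(S^n|\mathbf Z,B^n)&\le H(K)+nH(S|B)-I(S^n;\mathbf Z|B^n,K)\nonumber\\
&\le H(K)+I(S^n;\mathbf Y|B^n,K)-I(S^n;\mathbf Z|B^n,K)+n\epsilon'\nonumber\\
&= H(K)+m\Delta+n\epsilon'.\label{k1}
\end{align}
If $\Delta<0$, replace $Q$ by $W$. This makes $\Delta=0$ and preserves the bound.

Next define
\[
T_i=(\mathbf Z,B^{i-1},E_{i+1}^n),\qquad U_i=(T_i,S^{i-1},E^{i-1}).
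\]
The encoder does not see the side information, so $(U_i,S^n)-S_i-(B_i,E_i)$ is a Markov chain. By (\ref{sum}),
\begin{align}
H(S^n|\mathbf Z,E^n)-H(S^n|\mathbf Z,B^n)&=I(S^n;B^n|\mathbf Z)-I(S^n;E^n|\mathbf Z)\nonumber\\
&=\sum_i\big[I(S_i;B_i|T_i)-I(S_i;E_i|T_i)\big]\nonumber\\
&=n\big[H(S|T,E)-H(S|T,B)\big].\label{k2}
\end{align}

The pair $(U_i,E_i)$ consists of Eve's knowledge at time $i$ together with $B^{i-1}$. Given $(S^{i-1},E^{i-1})$, the latter is independent of $(\mathbf Z,S_i,E_i^n)$. Therefore Eve's distortion equals $\delta(U)$, which yields (\ref{c3}). For the same reason,
\[
nH(S|U,E)=\sum_iH(S_i|\mathbf Z,E^n,S^{i-1})=H(S^n|\mathbf Z,E^n).
\]
Adding (\ref{k1}) and (\ref{k2}) now yields (\ref{c2}). \hfill$\blacksquare$

\subsection{Lossy transmission}

Each distortion depends only on that receiver's marginal channels, so we may assume that the degradations are physical. If $Y$ is degraded from $Z$, Eve can simulate Bob's channel, and it suffices to treat $Z=Y$. Thus assume $S-B-E$ and $X-Y-Z$. Put
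\[
U_i=(\mathbf Z,S^{i-1},E^{i-1},E_{i+1}^n),\qquad V_i=(U_i,\mathbf Y,K,B^{i-1},B_{i+1}^n).
\]
Then $U-V-S-(B,E)$ is a Markov chain, Bob's output is a function of $(V,B)$, and Eve's distortion is $\delta(U)$.

Since $(\mathbf Z,E^n)$ is generated from $(\mathbf Y,B^n)$ by independent noise, $H(S_i|V_i,B_i)=H(S_i|\mathbf Y,K,B^n,S^{i-1})$. With $X$ the input at a random time,
\[
nI(S;V|B)=I(S^n;\mathbf Y|B^n,K)\le mI(X;Y).
\]
Also,
\begin{align*}
nI(S;U|E)=I(S^n;\mathbf Z|E^n)&=H(\mathbf Z|E^n)-H(\mathbf Z|S^n)\\
&\ge H(\mathbf Z|B^n)-H(\mathbf Z|S^n)\ \ge\ I(S^n;\mathbf Z|B^n,K)-H(K).
\end{align*}
Subtracting,
\begin{align*}
n\big[I(S;V|B)-I(S;U|E)\big]&\le H(K)+I(S^n;\mathbf Y|\mathbf Z,B^n,K)\\
&\le H(K)+I(X^m;\mathbf Y|\mathbf Z)\ \le\ H(K)+mI(X;Y|Z).
\end{align*}
Finally, $I(X;Y|Z)=I(X;Y)-I(X;Z)$. \hfill$\blacksquare$

\section{Achievability}

One scheme proves both theorems. For a chain $T-U-V-S-(B,E)$, put
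\[
r_T=I(S;T|B),\quad r_U=I(S;U|T,B),\quad r_V=I(S;V|U,B),\quad g=I(U;B|T)-I(U;E|T).
\]
The Markov conditions give
\begin{equation}\label{ids}
r_T+r_U+r_V=I(S;V|B),\qquad r_V-g=I(S;V|T,B)-I(S;U|T,E).
\end{equation}

\begin{proposition}\label{inner}
Suppose that $g\ge0$, $\Delta\ge0$ and
\begin{equation}\label{rates}
r_T\le\kappa I(Q;Y),\qquad r_T+r_U+r_V\le\kappa I(W;Y),\qquad r_V\le R_0+g+\kappa\Delta .
\end{equation}
Then $\big(\kappa,R_0,\Ex\,d_B(S,\hat s(V,B)),\delta(U)\big)\in\mathcal R'$ for every function $\hat s$. If $V=S$, then $(\kappa,R_0,\delta(U))\in\mathcal R$.
\end{proposition}

We first deduce the theorems. For Theorem~\ref{lossless}, take $V=S$. By (\ref{ids}), the last two conditions in (\ref{rates}) are (\ref{c1}) and (\ref{c2}). As before, we may assume $\Delta\ge0$.

In case (a),
\[
H(S|T,E)-H(S|T,B)=I(S;B)-I(S;E)-[I(T;B)-I(T;E)]
\]
is largest for constant $T$. With this choice $r_T=0$ and $g\ge0$.

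In case (b), $\Delta$ is never positive, so we may take $Q=W$. The first condition in (\ref{rates}) then follows from the second. If $g<0$, replace $T$ by $U$, which makes $g=0$ and leaves $r_V$ unchanged.

For Theorem~\ref{lossy}, take $T$ constant and $W=X$. Take $Q$ constant if $Z$ is degraded from $Y$, and $Q=X$ otherwise. The rest of this section proves the proposition.

\subsection{Preliminaries}

If Bob's channel has capacity zero, then $I(S;V|B)=0$ and it suffices to send nothing. Otherwise, increase $R_0$ and $\kappa$ slightly. Time-share so that the added channel uses have $Q=W=X$ with a capacity-achieving distribution. This makes all three inequalities in (\ref{rates}) strict. We may also assume that $T$ is a function of $U$, $U$ of $V$, and $Q$ of $W$.

Fix a number of blocks $N$ and a small $\gamma>0$. Write
\[
r_V+2\gamma=a+g'+k,\qquad 0\le g'\le g,\qquad 0\le k\le R_0,
\]
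where $a=0$ or $0<a<\kappa\Delta$. A string of rate $r$ has $nr$ bits, and we ignore rounding. All limits are taken as $n\to\infty$.

For a string $A$ of $|A|$ bits, define the \emph{deficiency}
\[
\df(A|G)=|A|-H(A|G).
\]
It is nonnegative, it increases under further conditioning, and $\df(A,A'|G)=\df(A|G)+\df(A'|A,G)$.

We use two standard results.

\emph{Wiretap coding} \cite{CK}, \cite[Ch.~22]{EGK}. Suppose that $r<\kappa I(Q;Y)$ and $r+a+\rho<\kappa I(W;Y)$, and that $a=0$ or $a<\kappa\Delta$. Then there are stochastic codes of length $\kappa n$ for independent uniform strings $M,A,P$ of rates $r,a,\rho$ such that Bob decodes all three with vanishing error and
\begin{equation}\label{wt}
I(A;Z^{\kappa n},M)=o(n).
\end{equation}
This is the usual superposition code, with cloud rate just below $\kappa I(Q;Y)$ and satellite rate just below $\kappa I(W;Y|Q)$. Place $M$ in the cloud index and $A$ in the satellite index. Fill the other positions with $P$ and fresh random bits. Apart from $A$, the satellite index then has rate above $\kappa I(W;Z|Q)$, which gives secrecy even when the cloud index is known. For $a=0$ the statement is the channel coding theorem.

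\emph{Random binning} \cite{SW}, \cite[Theorem~1]{YAG}. Let $(\xi^n,\omega^n)$ be i.i.d., and label each value of $\xi^n$ with an independent uniform string of rate $R$. If $R>H(\xi|\omega)$, then $\xi^n$ can be recovered from its label and $\omega^n$ with vanishing error. If $R<H(\xi|\omega)$, then the label and $\omega^n$ are jointly within $o(1)$, in total variation, of $\omega^n$ and an independent uniform string. Both statements hold on average over the labelling.

\subsection{One source block}

Alice generates $(T^n,U^n,V^n)$ from $S^n$ through the memoryless channel $p(t,u,v|s)$. She labels the three sequences as follows.
\[
\begin{array}{lll}
T^n\mapsto(F_T,J_T) & \text{of rates} & [H(T|S)-\gamma]^+,\ \ r_T+2\gamma;\\
U^n\mapsto(F_U,J_U,L) & \text{of rates} & [H(U|T,S)-\gamma]^+,\ \ r_U+2\gamma,\ \ g';\\
V^n\mapsto(F_V,J_V) & \text{of rates} & [H(V|U,S)-\gamma]^+,\ \ r_V+2\gamma.
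\end{array}
\]
Write $F=(F_T,F_U,F_V)$ and $\Omega=(T^n,E^n,F_U,F_V)$. There is a fixed labelling with the following three properties.

(i) Given $F$ and $B^n$, Bob recovers $T^n$ from $J_T$, then $U^n$ from $J_U$, then $V^n$ from $J_V$, with vanishing error. Indeed, $H(T|S)+r_T=H(T|B)$, and similarly for the other two layers.

(ii) In total variation, $F$ is asymptotically uniform and independent of $(S^n,B^n,E^n)$. Moreover,
\begin{equation}\label{fv}
I(F_V;S^n,U^n,E^n)=o(n).
\end{equation}
To see this, apply random binning to the three layers with $\omega=(S,B,E)$, $(S,B,E,T)$ and $(S,B,E,U)$, and use the triangle inequality. A vanishing total variation gives (\ref{fv}) because $F_V$ has $O(n)$ bits.

(iii) We have
\begin{equation}\label{unif}
\df(J_U,L|\Omega)\le3\gamma n+o(n).
\end{equation}
Indeed, the rate of $(F_U,J_U,L)$ is at most $H(U|T,B)+g+2\gamma=H(U|T,E)+2\gamma$. After $3\gamma n$ of its bits are dropped, it is asymptotically uniform given $(T^n,E^n)$. Hence $\df(F_U,J_U,L|T^n,E^n)\le3\gamma n+o(n)$. Conditioning on $F_V$ adds $o(n)$, by (\ref{fv}).

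\subsection{The chain}

We first describe an ideal protocol that makes some public announcements, and remove them at the end. There are source blocks $b=1,\dots,N$ and channel blocks $b=0,\dots,N$.

In source block $b$, split $J_V(b)$ into $J'(b)$ of rate $a$ and $J''(b)$ of rate $g'+k$. Let $K(b)$ be fresh key of rate $k$, and set
\[
C(b)=J''(b)\oplus\big(L(b+1),K(b)\big),\qquad O(b)=\big(J_U(b),C(b)\big).
\]
At the end of the chain, $L(N+1)$ is additional shared key, and $O(N+1)$ is a uniform string that Alice draws privately.

In channel block $b$, Alice sends independent uniform strings $M(b),A(b),P(b)$ with the wiretap code. Their rates are $r_T+2\gamma$, $a$ and $r_U+2\gamma+g'+k$. These sum to $r_T+r_U+r_V+6\gamma$, so the code exists for small $\gamma$. Write $Z(b)$ for Eve's output in this block. Alice announces all the labels $F(b)$, together with
\begin{equation}\label{ann}
\begin{array}{ll}
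M(b)\oplus J_T(b+1), & 0\le b<N,\\
P(b)\oplus O(b+1), & 0\le b\le N,\\
A(b)\oplus J'(b), & 1\le b\le N.
\end{array}
\end{equation}
Thus the secret $A(b)$ serves block $b$, while its cover $P(b)$ serves block $b+1$.

Bob decodes the channel blocks and obtains $J_T(b)$, $O(b)$ and $J'(b)$ for all $b$. By (i) he recovers every $U^n$, and hence every $L(b)$. He then removes the pads from $C(b)$, recovers every $V^n$, and applies $\hat s$ symbol by symbol. By the law of large numbers, his empirical distortion converges in probability to $\Ex\,d_B(S,\hat s(V,B))$. If $V=S$, he recovers the source.

\subsection{Leakage}

Let $\Sigma(b)$ be the tuple $(S^n,T^n,U^n,V^n,B^n,E^n)$ of source block $b$. Let $\Xi(b)$ consist of the messages and outputs of channel block $b$. All the variables $\Sigma(b)$, $K(b)$, $\Xi(b)$, $O(N+1)$ and $L(N+1)$ are mutually independent.

Starting from a constant $G(N+1)$, define for $b=N,\dots,1$
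\begin{align*}
G'(b)&=\big(Z(b),\,M(b),\,P(b)\oplus O(b+1),\,G(b+1)\big),\\
G(b)&=\big(\Omega(b),\,A(b)\oplus J'(b),\,G'(b)\big),\\
\Gamma(b)&=J_V(b)\oplus\big(A(b),L(b+1),K(b)\big)=\big(A(b)\oplus J'(b),\,C(b)\big).
\end{align*}
The triple $(O(b),L(b),G(b))$ depends only on blocks with index at least $b$. We bound
\[
\alpha_b=\df\big(O(b),L(b)\,\big|\,G(b)\big),\qquad \beta_b=\df\big(\Gamma(b)\,\big|\,\Sigma(b),G'(b)\big)
\]
by backward induction, starting from $\alpha_{N+1}=0$.

For the next display, let $A,M,P,Z$ refer to block $b$, and let $O,L,G$ refer to block $b+1$. These two groups are independent. Therefore
\begin{align*}
H(A,L\,|\,Z,M,P\oplus O,G)&\ge H(A,L,P\oplus O\,|\,Z,M,G)-|O|\\
&\ge H(A|Z,M)+H(L,P\oplus O\,|\,A,Z,M,P,G)-|O|\\
&=H(A|Z,M)+H(L,O|G)-|O|.
\end{align*}
By (\ref{wt}), this says that $\df(A(b),L(b+1)|G'(b))\le\alpha_{b+1}+o(n)$. Now $K(b)$ is uniform, and $K(b)$, $\Sigma(b)$ and $(A(b),L(b+1),G'(b))$ are independent. Since $J_V(b)$ is a function of $\Sigma(b)$, we obtain
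\begin{equation}\label{beta}
\beta_b\le\alpha_{b+1}+o(n).
\end{equation}

Next, the chain rule for deficiency gives
\begin{align}
\alpha_b&\le\df\big(J_U(b),L(b),\Gamma(b)\,\big|\,\Omega(b),G'(b)\big)\nonumber\\
&\le\df\big(J_U(b),L(b)\,\big|\,\Omega(b)\big)+\beta_b\ \le\ \beta_b+3\gamma n+o(n).\label{alpha}
\end{align}
The second line uses the independence of $G'(b)$ and $\Sigma(b)$, and then (\ref{unif}). Together, (\ref{beta}) and (\ref{alpha}) show that for every $b$,
\begin{equation}\label{leak}
I\big(\Sigma(b);\Gamma(b),G'(b)\big)=I\big(\Sigma(b);\Gamma(b)\,\big|\,G'(b)\big)\le\beta_b\le3N\gamma n+o(n).
\end{equation}

\subsection{Eve's distortion}

Fix $b$, and let $S^n,U^n,E^n$ refer to block $b$. Let $\Pi$ consist of all $\Sigma(c)$, $K(c)$ and $\Xi(c)$ with $c<b$. It is independent of $(\Sigma(b),\Gamma(b),G'(b))$. Put
\[
\Lambda=\big(\Pi,\,F_V(b),\,\Gamma(b),\,G'(b)\big).
\]

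Everything Eve knows when she estimates $S_i$, including the announcements, is a function of $(\Lambda,U^n,E^n,S^{i-1})$. To check this, note that the announcements (\ref{ann}) with index below $b$ involve later blocks only through $J_T(b)$, $L(b)$ and $O(b)$. These are determined by $U^n$ and $\Gamma(b)$. The announcements with index at least $b$, and the labels $F$ and side information of later blocks, are determined by $\Gamma(b)$ and $G'(b)$.

Let $\eta_i=I(S_i;\Lambda,U^n,E^n,S^{i-1}\,|\,U_i,E_i)$. The triples $(S_i,U_i,E_i)$ are i.i.d., so the chain rule, (\ref{fv}) and (\ref{leak}) give
\[
\sum_i\eta_i=I(S^n;\Lambda\,|\,U^n,E^n)\le3N\gamma n+o(n).
\]
If $\eta_i$ were zero, Eve's distortion at time $i$ would be at least $\delta(U)$. By Pinsker's inequality it is in any case at least $\delta(U)-\bar d\sqrt{\eta_i}$, where $\bar d=\max d_E-\min d_E$. By concavity of the square root, her distortion in every block is at least
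\begin{equation}\label{final}
\delta(U)-\bar d\sqrt{3N\gamma}-o(1).
\end{equation}

\subsection{Removing the announcements}

The strings in (\ref{ann}) are uniform and independent of all source variables and keys. They may therefore be drawn in advance as public randomness. Alice then chooses the channel messages so as to produce them.

Draw the labels $F(b)$ in advance as well, uniformly and independently. Let Alice generate $(T^n,U^n,V^n)$ from its ideal conditional distribution given $S^n$ and $F(b)$. By (ii), the joint distribution of all variables changes by $o(1)$ in total variation. Hence Bob's guarantee and (\ref{final}) still hold, with Eve knowing the public randomness.

Eve's distortion is the average, over the public randomness, of her optimal distortion given its value. By Markov's inequality, Bob's conditional failure probability is $o(1)$ outside a set of values of probability $o(1)$. Since $d_E$ is bounded, some value outside this set satisfies (\ref{final}) averaged over the blocks. Fix that value.

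The resulting code makes no announcements. It uses $\kappa(1+1/N)$ channel symbols and at most $R_0+g/N$ key bits per source symbol. Choose $N$ large, then $\gamma$ small, then $n$ large. \hfill$\blacksquare$

\section{Equivocation Characterization}

Cuff \cite{CuffEq} showed that equivocation is the special case of distortion under causal disclosure in which the loss is logarithmic. For lossless transmission, this special case determines all the others, even beyond memoryless channels.

Assume there is no side information. A \emph{system} of length $n$ is any conditional distribution of Bob's estimate $\hat S^n$ and Eve's observation $Z$ given $S^n$, which can be run repeatedly with independent outcomes. Internally it may use keys, feedback, relays or channel states.

\begin{theorem}\label{blackbox}
Suppose a system has error probability $\epsilon$ and equivocation $H(S^n|Z)=nh$. Suppose that $\epsilon'=h_2(\epsilon)+\epsilon\log|\mathcal S|$ is less than $H(S)$.
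\begin{itemize}
\item[1)] The system forces distortion at most $\Phi(h)$.
\item[2)] Used as a black box, it achieves lossless transmission with distortion $\Phi([h-\epsilon']^+)$, at a cost of $H(S)/(H(S)-\epsilon')$ runs per $n$ source symbols.
\end{itemize}
\end{theorem}

\emph{Proof.} The first claim is the converse of \cite{Cuff}. For a uniform time $\tau$, the variable $U=(Z,S^{\tau-1},\tau)$ has $H(S_\tau|U)=h$, and Eve's distortion is $\delta(U)$.

For the second, regard one run as one use of a memoryless channel with input $S^n$ and outputs $\hat S^n$ and $Z$. Let $W=X$ have the source distribution, and let $Q$ be constant. Fano's inequality gives
\[
I(W;Y)\ge n(H(S)-\epsilon'),\qquad \Delta\ge n(h-\epsilon').
\]
If $\Delta<0$, take $Q=W$ instead. Now apply Corollary~\ref{cor} with $R_0=0$ and $\kappa=H(S)/(n(H(S)-\epsilon'))\ge1/n$. \hfill$\blacksquare$

The function $\Phi$ is continuous, and it is computed by the linear program of \cite{Cuff}. So in any model that permits independent repetition, an optimal equivocation rate $h^*$ implies an optimal distortion $\Phi(h^*)$ for every distortion function. This holds even where no formula for $h^*$ is known.

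\section{Binary Source with Hamming Distortion}
\label{binary}

Let $S$ be Bernoulli-$p$ with $p\le1/2$, let both distortions be Hamming, and assume no side information. Then $\Phi(h)=\min\{p,h/2\}$ \cite{Cuff}. Let Bob and Eve have binary symmetric channels with crossover probabilities $p_1<p_2\le1/2$. A uniform input $W=X$ with constant $Q$ maximizes both $I(W;Y)$ and $\Delta$. By Corollary~\ref{cor}, lossless transmission is possible when $h_2(p)\le\kappa(1-h_2(p_1))$, and the optimal distortion is then
\[
D_E=\min\Big\{p,\ \tfrac12\big[R_0+\kappa\big(h_2(p_2)-h_2(p_1)\big)\big]\Big\}.
\]
For $\kappa=1$, $R_0=0$, $p_1=0$ and $p_2=0.3$, Eve does no better than blind guessing for any $p\le0.44$. Uncoded transmission achieves this only for $p\le0.3$.

For a lossy example, take $p=1/2$, $\kappa=1$ and $R_0=0$, and require Bob's best possible distortion $D_B=p_1$. In Theorem~\ref{lossy}, the posterior of $S$ given $V$ must then be $p_1$ or $1-p_1$. Hence the posterior $q$ given $U$ lies between these values, and the secrecy constraint reads $\Ex\,h_2(q)\le h_2(p_2)$. By concavity of $h_2$, it is best to let $U$ be an erased version of $V$. This gives
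\[
D_E=p_1+\Big(\frac12-p_1\Big)\,\frac{h_2(p_2)-h_2(p_1)}{1-h_2(p_1)}.
\]
For $p_1=0.1$ and $p_2=0.3$, the optimum is about $0.41$. Uncoded transmission is equally good for Bob but forces only $0.3$.

Finally, replace Eve's channel in the lossy example by an erasure channel with erasure probability $e$, where $2p_1<e\le4p_1(1-p_1)$. Her channel is less noisy than Bob's, but neither is degraded from the other \cite[Ch.~5]{EGK}. The conditions of Theorem~\ref{lossy} would force $I(S;V|U)=0$, and hence $D_E\le D_B$. Yet uncoded transmission gives $D_B=p_1$ and $D_E=e/2>p_1$. The degradedness assumption on the channel therefore cannot be weakened to a less-noisy one in the lossy theorem, although the lossless result of Corollary~\ref{cor} needs neither.

\end{document}
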